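\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{ques}{Question}

\newcommand{\E}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ep}{\varepsilon}

\title{A hexagon around the ranch:\\ a short proof of positive speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Angel, Benjamini and Vir\'ag proved that the planar random walk avoiding its
past convex hull has positive lim sup speed. We give a short proof, based on
a single one-step estimate for a hexagon circumscribed about the hull. It
yields the explicit lower bound $1/120$, and a few more lines recover
Zerner's theorem on the lim inf speed.
\end{abstract}

\section{Introduction}

Start a walk in the plane at $x_0=0$, and write $R_n$ for the convex hull of
$x_0,\ldots,x_n$. Call a unit vector $\xi$ {\bf legal} at time $n$ if the
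segment from $x_n$ to $x_n+\xi$ misses the interior of $R_n$. Given the past,
the step $\xi_n=x_{n+1}-x_n$ is uniform among the legal vectors. This process
is the {\bf rancher} of Angel, Benjamini and Vir\'ag \cite{ABV}, and $R_n$ is
his ranch.

The main theorem of \cite{ABV} says that $\limsup\|x_n\|/n$ is almost surely
at least a positive constant. Its proof follows the distance from the rancher
to a circle enclosing the ranch. The drift of this distance can be
arbitrarily weak, so two angles must be followed as well, through a Lyapunov
function with fractional powers and cutoffs. The only other proof we know is
due to Zerner \cite{Z}, who obtained positive lim inf speed and a large
deviation bound. He uses a family of exponential supermartingales, in a frame
attached to the current diameter of the ranch, to bound the waiting times
between increases of the diameter. For a version of the walk with finite
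memory, see \cite{CMW}.

In Section \ref{speed} we prove the theorem of \cite{ABV} by measuring the
ranch in six fixed directions. We need no estimate on the evolution of
angles, and no stopping times. Section \ref{liminf} deduces Zerner's theorem.

Several ingredients come from earlier work. The computation of the mean step,
the resulting submartingale property of $\|x_n\|$, and the use of a Lyapunov
function are in \cite{ABV}. Closest to our argument is \cite{Z}, which
separates record times, when the ranch has a good chance to grow, from the
times in between, when it uses the drift of the distance to a line. A
bounding rectangle is central to the analysis of the prudent walk \cite{BFV}.
What we add is the hexagon, together with a rule for choosing a side toward
which the drift is always uniformly positive.

\section{Speed in the plane}\label{speed}

The following is Theorem 1 of \cite{ABV}, with an explicit constant.

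\begin{thm}\label{main}
Almost surely, $\limsup \|x_n\|/n\geq 1/120$.
\end{thm}

We have not optimized the constant; the simulations in \cite{ABV} put the
speed near $0.314$.

Here is the idea. Enclose the ranch by its supporting lines in six equally
spaced directions. If the rancher stands on one of these lines, he has a good
chance to push it outward. If he does not, then all outer normals of the
ranch at his position lie between two consecutive directions, and he drifts
toward both of the corresponding lines at a definite rate. This pair of lines
cannot change until he reaches one of them. So the size of the hexagon, less
the distance to the nearer line of the pair, should grow linearly.

\begin{proof}
Let $\F_n=\sigma(x_0,\ldots,x_n)$, let $\E_n$ denote expectation given
$\F_n$, and write $\Delta z_n=z_{n+1}-z_n$ for any sequence. Throughout,
$n\geq1$. For a unit vector $u$ set
$$
 h_n(u)=\max_{m\leq n}\,x_m\cdot u,\qquad g_n(u)=h_n(u)-x_n\cdot u\geq 0 .
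$$
Thus $g_n(u)$ is the distance from $x_n$ to the supporting line with outer
normal $u$, and $N_n=\{u:\ g_n(u)=0\}$ is the set of outer unit normals of
$R_n$ at $x_n$.

We first describe a single step:
\begin{equation}\label{legal}
 \xi\mbox{ is legal}\quad\Longleftrightarrow\quad
 \xi\cdot w\geq0\mbox{ for some }w\in N_n .
\end{equation}
For $n=1$ both sides always hold, since $R_1$ is a segment and $N_1$ is a
closed half circle. For $n\geq2$ the ranch a.s.\ has nonempty interior. A
segment starting at $x_n$ misses this interior exactly when some line
separates the two. Such a line supports $R_n$ at $x_n$, which gives
(\ref{legal}).

If $w\in N_n$ and $\xi_n\cdot w\geq0$, then $w\in N_{n+1}$. Hence, by
induction,
\begin{equation}\label{overlap}
 N_n\cap N_{n+1}\neq\emptyset\quad\mbox{for all }n.
\end{equation}
In particular $N_n$ is a nonempty closed arc, of length $\theta\in[0,\pi]$,
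say. Write its endpoints as $a=e^{i\alpha}$ and $b=e^{i(\alpha+\theta)}$. By
(\ref{legal}), the step is uniform on the arc obtained by extending $N_n$ by
$\pi/2$ at each end, so
\begin{equation}\label{drift}
 \E_n\xi_n=\frac1{\pi+\theta}
 \int_{\alpha-\pi/2}^{\alpha+\theta+\pi/2}e^{it}\,dt=\frac{a+b}{\pi+\theta}.
\end{equation}

Now fix a set $U$ of six equally spaced unit vectors. The rest of the unit
circle consists of six open arcs of length $\pi/3$, which we call {\bf gaps}.
If $N_n$ meets $U$, put $D_n=0$. Otherwise $N_n$ lies in a single gap, and we
put $D_n=\min\{g_n(u),g_n(v)\}$, where $u,v$ are the endpoints of that gap.
Define
$$
 H_n=\sum_{u\in U}h_n(u),\qquad f_n=4H_n-D_n ,
$$
and note that every term of $H_n$ is nondecreasing in $n$. We claim that
there are $\F_{n+1}$-measurable variables $Y_n$ with
\begin{equation}\label{claim}
 \Delta f_n\geq Y_n,\qquad |Y_n|\leq3,\qquad \E_nY_n\geq 1/5 .
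\end{equation}
There are two cases. In each, ties in the choice of $u$ are broken by a fixed
ordering of $U$.

\medskip
{\it Case 1: $N_n$ contains some $u\in U$.} Then $D_n=0$ and
$\Delta H_n\geq\Delta h_n(u)=(\xi_n\cdot u)^+$. Moreover $D_{n+1}\leq1$.
Indeed, if $N_{n+1}$ lies in a gap, then the arc $N_n$ has a point in this
gap by (\ref{overlap}), and it has the point $u$ outside it. So $N_n$
contains an endpoint $v$ of the gap, and
$D_{n+1}\leq g_{n+1}(v)=(-\xi_n\cdot v)^+\leq1$.

We may therefore take $Y_n=4(\xi_n\cdot u)^+-1$. By (\ref{legal}) the whole
half circle centered at $u$ is legal, so
$$
 \E_nY_n=\frac4{\pi+\theta}\int_{-\pi/2}^{\pi/2}\cos t\,dt-1
 \geq\frac4\pi-1>\frac15 .
$$

{\it Case 2: $N_n$ lies in a gap.} Let $u$ be an endpoint of this gap with
$D_n=g_n(u)$. By (\ref{overlap}), the arc $N_{n+1}$ either lies in the same
gap or meets $U$. Either way $D_{n+1}\leq g_{n+1}(u)$, and so
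$$
 \Delta D_n\leq\Delta h_n(u)-\xi_n\cdot u\leq4\Delta H_n-\xi_n\cdot u .
$$
We may therefore take $Y_n=\xi_n\cdot u$. Both $a$ and $b$ are within angle
$\pi/3$ of $u$, and $\theta<\pi/3$, so (\ref{drift}) gives
$$
 \E_nY_n=\frac{a\cdot u+b\cdot u}{\pi+\theta}\geq\frac3{4\pi}>\frac15 .
$$
This proves (\ref{claim}).

\medskip
Let $r_n=\max_{m\leq n}\|x_m\|$. The half circle $N_1$ meets $U$, so
$f_1\geq0$. Summing (\ref{claim}) yields
\begin{equation}\label{sum}
 Y_1+\cdots+Y_{n-1}\leq f_n\leq4H_n\leq24\,r_n .
\end{equation}
By the law of large numbers for martingales with bounded increments (Lemma
\ref{azuma} below), $\liminf r_n/n\geq1/120$ a.s. Finally, choose
$m=m(n)\leq n$ with $\|x_m\|=r_n$. Then $m\geq r_n\to\infty$ and
$\|x_m\|/m\geq r_n/n$, which proves the theorem.
\end{proof}

The probabilistic fact used at the end is standard. We state it in a
quantitative form for use in the next section.

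\begin{lemma}\label{azuma}
Let $Z_k$, $k\geq1$, be $\F_{k+1}$-measurable, with $|Z_k|\leq3$ and
$\E_kZ_k\geq\mu$ for a constant $\mu$. Then for $1\leq m<n$ and $\ep>0$,
$$
 \pr\big[Z_m+\cdots+Z_{n-1}\leq\mu(n-m)-\ep n\big]\leq e^{-\ep^2n/72}.
$$
Consequently $\liminf\,(Z_1+\cdots+Z_{n-1})/n\geq\mu$ a.s.
\end{lemma}

\begin{proof}
Azuma's inequality \cite{A} states that a sum of $j$ martingale differences,
each at most $c$ in absolute value, is at most $-t<0$ with probability at
most $e^{-t^2/(2c^2j)}$. Apply it to the differences $Z_k-\E_kZ_k$, with
$c=6$, $j=n-m$ and $t=\ep n$. The second assertion follows by
Borel--Cantelli.
\end{proof}

\section{Lim inf speed and large deviations}\label{liminf}

Inequality (\ref{sum}) shows that the ranch is large at all late times. To
say the same of $\|x_n\|$, we only have to rule out a long retreat toward the
origin. This gives Theorem 1 of \cite{Z}, again with an explicit speed.

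\begin{thm}\label{ld}
For every $s\in(0,1/120)$ there is $c>0$ such that
$\pr[\|x_n\|\leq sn]\leq e^{-cn}$ for all large $n$. In particular,
$\liminf\|x_n\|/n\geq1/120$ a.s.
\end{thm}

\begin{proof}
Since $x_0=0$, every $w\in N_n$ satisfies $x_n\cdot w=h_n(w)\geq0$. So
$x_n\cdot\E_n\xi_n\geq0$ by (\ref{drift}), and Jensen's inequality gives
$$
 \E_n\|x_{n+1}\|\geq\|x_n+\E_n\xi_n\|\geq\|x_n\| .
$$
Pick $\ep>0$ with $24(s+\ep)<1/5$. If $\|x_n\|\leq sn$, then either
$r_n\leq(s+\ep)n$, or $\|x_n\|-\|x_m\|\leq-\ep n$ for some $1\leq m<n$. The
first event has exponentially small probability, by (\ref{sum}) and Lemma
\ref{azuma} with $Z_k=Y_k$ and $\mu=1/5$. The second has probability at most
$ne^{-\ep^2n/72}$, by the same lemma with $Z_k=\Delta\|x_k\|$ and $\mu=0$.
Borel--Cantelli gives the almost sure statement.
\end{proof}

\section{Questions}

The following two questions from \cite{ABV} are not settled by our argument.

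\begin{ques}
Does $\|x_n\|/n$ converge a.s.\ to a constant, and does $x_n/\|x_n\|$
converge?
\end{ques}

For the walk with finite memory both answers are yes \cite{CMW}.

\begin{ques}
Is the speed positive in dimension three and above?
\end{ques}

Consecutive sets of normals overlap, as in (\ref{overlap}), in every
dimension. But our proof also uses that finitely many points cut the circle
into short arcs, and no finite set disconnects a sphere of higher dimension.

\end{document}
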